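\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{Few Polynomial Inequalities for Elementary\\ Semi-Algebraic Sets:\\
A Proof without Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P\subseteq\R^d$ be a non-empty bounded set given by polynomial
inequalities $p_1\ge0,\ldots,p_s\ge0$, and let $n$ be the largest number of
them that are active at one point of $P$. Averkov showed how to construct a
description of $P$ by $n+1$ polynomials, and by $n$ polynomials if this largest
number is attained at finitely many points only. The same polynomials describe
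the associated open set. We give a short proof of these results, including the
algorithms. The approximation and separation theorems on which the earlier
proofs rest are replaced by one inequality for $s$ real numbers, which follows
from Vieta's formulas and Bernoulli's inequality.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.}
Primary: 14P10, Secondary: 14Q30, 26D05, 52B11

\medskip
\noindent\emph{Key words and phrases.}
Bernoulli's inequality, elementary symmetric function, polynomial
representation, semi-algebraic set

\section{Introduction}

Let $d,s\in\N=\{1,2,\ldots\}$, and let $\R[x]$ be the ring of real polynomials
in $x=(x_1,\ldots,x_d)$. Polynomials $p_1,\ldots,p_s\in\R[x]$ determine the
\emph{elementary closed} and the \emph{elementary open semi-algebraic set}
\begin{align*}
 P&=(p_1,\ldots,p_s)_{\ge0}:=\{x\in\R^d: p_i(x)\ge0 \text{ for all } i\},\\
 P_0&=(p_1,\ldots,p_s)_{>0}:=\{x\in\R^d: p_i(x)>0 \text{ for all } i\}.
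\end{align*}
However large $s$ may be, $P$ has such a description with $d(d+1)/2$
polynomials and $P_0$ has one with $d$ polynomials. This is the theorem of
Br\"ocker and Scheiderer; see \cite[\S6.5, \S10.4]{BCR}. Our subject is a pair
of constructive bounds due to Averkov \cite[Theorems~1.1 and~1.2]{Av}, in which
the number of simultaneously active constraints takes the place of the
dimension. For non-empty $P$ put
\[
 I_x:=\{i: p_i(x)=0\},\qquad n:=\max_{x\in P}|I_x|,\qquad
 X:=\{x\in P:|I_x|=n\}.
\]
For instance, the facet inequalities of a simple $d$-dimensional polytope give
$n=d$, and $X$ is then the vertex set.

\begin{theorem}[Averkov 2008]\label{thm:n+1}
Let $P$ be non-empty and bounded, and let $n<s$. Then there are
$q_0,\ldots,q_n\in\R[x]$ with
\[
 P=(q_0,\ldots,q_n)_{\ge0}\qquad\text{and}\qquad P_0=(q_0,\ldots,q_n)_{>0}.
\]
They can be computed by an algorithm from $p_1,\ldots,p_s$.
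\end{theorem}

\begin{theorem}[Averkov 2008]\label{thm:n}
Let $P$ be non-empty and bounded, let $n<s$, and let $X$ be finite. Then there
are $q_1,\ldots,q_n\in\R[x]$ with
\[
 P=(q_1,\ldots,q_n)_{\ge0}\qquad\text{and}\qquad P_0=(q_1,\ldots,q_n)_{>0}.
\]
They can be computed by an algorithm from $p_1,\ldots,p_s$ and $X$.
\end{theorem}

Theorem~\ref{thm:n} extends results of Bernig \cite{Be} on polygons and of
Averkov and Henk \cite{AH} on simple polytopes. We know of two proofs of
Theorems~\ref{thm:n+1} and~\ref{thm:n}. Both observe that the last $n$
elementary symmetric functions of $p_1,\ldots,p_s$ describe $P$ in a
neighborhood of $P$, and both spend most of their effort on removing the
solutions outside that neighborhood. In \cite{Av} this is done by approximating
$P$ in the Hausdorff metric, first by weighted relaxations of the constraints
and then by a set $(q)_{\ge0}$. Averkov and Br\"ocker \cite{AB} gave a shorter
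proof, written out for the closed set. It rests on separation results: disjoint
closed sets are separated by a polynomial, local separators at the points of
$X$ are merged, and the merged separator is made global.

The proof below needs no such step. Its basis is the following fact about the
elementary symmetric functions $\sigma_i$ (Lemma~\ref{lem}, Part~II): if
$y\in\R^s$ has a negative coordinate and $\sigma_i(y)\ge0$ for all $i>j$, then
\begin{equation}\label{eq:key}
 \sigma_j(y)<\frac{3^s}{k}\sum_{i=1}^s(1-y_i)^{2k}
 \qquad\text{for every integer } k\ge s.
\end{equation}
On the cube $[0,1]^s$ the right-hand side tends to zero uniformly as
$k\to\infty$. Thus, for $y=(p_1(x),\ldots,p_s(x))$ with suitably scaled $p_i$,
for $j=s-n$ and for large $k$, the reverse inequality holds on $P$, while it
fails at every unwanted solution, whether near $P$ or far from it. This is
already Theorem~\ref{thm:n+1}, with an explicit value of $k$. For
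Theorem~\ref{thm:n} one adds a single application of {\L}ojasiewicz's
Inequality on $P$.

The building blocks of our polynomials come from earlier work. The use of
elementary symmetric functions goes back to \cite{Be} and \cite{AH}. Sums of
high even powers of $1-p_i$ appear in \cite{AH} and \cite{Av}. The idea of
subtracting from $\sigma_{s-n+1}$ a term that vanishes to high order on $X$,
and of controlling this term on $P$ by {\L}ojasiewicz's Inequality, is taken
from \cite[Theorem~3.5]{Av}. What is new, as far as we know, is
\eqref{eq:key} and its use in place of approximation and separation.

Section~\ref{sec:prelim} states the two textbook results that we use.
Inequality \eqref{eq:key} is derived in Section~\ref{sec:ineq}, and the theorems
are proved in Section~\ref{sec:proofs}.

\section{Tools from real algebraic geometry}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm. {\L}ojasiewicz's Inequality is
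needed only for Theorem~\ref{thm:n}, and only for polynomials; see
\cite[Corollary~2.6.7]{BCR}.

\begin{theorem}[{\L}ojasiewicz]\label{thm:loj}
Let $A\subseteq\R^d$ be a compact semi-algebraic set, and let $f,h\in\R[x]$.
If $h$ vanishes at every zero of $f$ in $A$, then $|h|^m\le c\,|f|$ on $A$ for
some $c,m\in\N$.
\end{theorem}

Algorithms are understood as in \cite{Av}: polynomials are lists of real
coefficients, and arithmetic operations and comparisons of reals are exact. The
next result serves only to compute constants whose existence is already known;
see \cite{BPR}.

\begin{theorem}[Tarski, Seidenberg]\label{thm:ts}
There is an algorithm deciding the truth of any sentence built from real
polynomial equations and inequalities by logical connectives and quantifiers
over $\R$.
\end{theorem}

\section{An inequality for elementary symmetric functions}\label{sec:ineq}

For $y\in\R^s$ and $1\le j\le s$, let $\sigma_j(y)$ be the sum of the products
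$\prod_{i\in I}y_i$ over all $j$-element sets $I\subseteq\{1,\ldots,s\}$, and
let $\sigma_0(y):=1$. Part~I of the following lemma is an observation of Bernig
\cite[p.~38]{Be}, and its proof by Vieta's formulas is from \cite{AH}. Part~II
extracts an estimate from the same identity.

\begin{lemma}\label{lem}
Let $y\in\R^s$ have a negative coordinate, let $1\le j\le s$, and assume that
$\sigma_i(y)\ge0$ for $j<i\le s$. Then:
\begin{enumerate}[I.]
 \item At least one of $\sigma_1(y),\ldots,\sigma_j(y)$ is negative.
 \item Inequality \eqref{eq:key} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $-t$ be a negative coordinate of $y$. Then
$0=\prod_{i=1}^s(t+y_i)=\sum_{i=0}^s\sigma_i(y)\,t^{s-i}$. Omitting the terms
with $i>j$ and dividing by $t^{s-j}$, we get
\begin{equation}\label{eq:vieta}
 t^j+\sigma_1(y)\,t^{j-1}+\cdots+\sigma_j(y)\le0.
\end{equation}
Since $t>0$, Part~I follows.

Put $u:=\max_i|1-y_i|$. Then $u\ge1+t$, and $|y_i|\le1+u\le2u$ for all $i$.
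Hence \eqref{eq:vieta} gives
\[
 \sigma_j(y)\le t\sum_{i=0}^{j-1}|\sigma_i(y)|\,t^{j-1-i}
 \le t\sum_{i=0}^{j-1}\binom{s}{i}(2u)^i\,u^{j-1-i}\le 3^s\,t\,u^{j-1}.
\]
For $k\ge s$ we have $u^{j-1}\le u^k$, and Bernoulli's inequality yields
$kt<(1+t)^k\le u^k$. Therefore $\sigma_j(y)<3^su^{2k}/k$. This proves Part~II,
because $u^{2k}$ is one of the summands in \eqref{eq:key}.
\end{proof}

\section{Proofs of the two theorems}\label{sec:proofs}

Let $P$ be non-empty and bounded, hence compact, and let $n<s$. Some $p_i$
vanishes at a boundary point of $P$, so $n\ge1$. Dividing all $p_i$ by a large
$\lambda\in\N$ does not change $P$, $P_0$, $n$ or $X$, so we may assume that
$0\le p_i\le1$ on $P$. We put
\[
 f_j:=\sigma_j(p_1,\ldots,p_s),\qquad g_k:=\sum_{i=1}^s(1-p_i)^{2k}.
\]
Then $g_k\ge0$ on $\R^d$ and $g_k\le s$ on $P$. At a point $x\in P$ exactly
$s-|I_x|$ of the $p_i$ are positive and the others vanish. Thus, for $x\in P$,
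\begin{equation}\label{eq:sign}
 f_j(x)\ge0,\quad\text{with strict inequality if and only if } j\le s-|I_x|.
\end{equation}
In particular, all $f_j$ are positive on $P_0$, and
$P_0=\{x\in P:f_s(x)>0\}$. Lemma~\ref{lem} will always be applied to
$y=(p_1(x),\ldots,p_s(x))$ with $x\notin P$.

\begin{proof}[Proof of Theorem~\ref{thm:n+1}]
By \eqref{eq:sign} and compactness, $\gamma:=\min_P f_{s-n}$ is positive. Fix
an integer $k\ge s$ with $k\gamma>s\,3^s$, and define
\begin{equation}\label{eq:q:n+1}
 q_0:=f_{s-n}-\frac{3^s}{k}\,g_k,\qquad q_i:=f_{s-n+i}\quad(1\le i\le n).
\end{equation}
On $P$ we have $q_0\ge\gamma-s\,3^s/k>0$. Hence all $q_i$ are non-negative on
$P$ and positive on $P_0$. If $x\notin P$ and $q_i(x)\ge0$ for $1\le i\le n$,
then Part~II of Lemma~\ref{lem} with $j=s-n$ says that $q_0(x)<0$. Thus
$P=(q_0,\ldots,q_n)_{\ge0}$. Finally, if all $q_i(x)$ are positive, then
$x\in P$ and $f_s(x)=q_n(x)>0$, so $x\in P_0$.

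The algorithm has to find $n$, $\lambda$ and $k$, and each of the following
tests is decidable by Theorem~\ref{thm:ts}. To get $n$, test for each
$I\subseteq\{1,\ldots,s\}$ whether the $p_i$ with $i\in I$ have a common zero
in $P$. Next, try $\lambda=1,2,\ldots$ until $p_i\le\lambda$ on $P$ for all
$i$, and rescale. Then try $k=s,s+1,\ldots$ until $kf_{s-n}>s\,3^s$ on $P$. We
have seen that both searches succeed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Put $j:=s-n+1$ and $h(x):=\prod_{v\in X}\|x-v\|^2$. By \eqref{eq:sign}, the
zeros of $f_j$ in $P$ are the points of $X$, and $f_1,\ldots,f_{j-1}$ are
positive there. So Theorem~\ref{thm:loj} and continuity provide $c,m\in\N$ and
$\rho>0$ such that
\begin{gather}
 h^m\le c\,f_j\quad\text{on } P,\label{eq:loj}\\
 f_1(x)>0,\ \ldots,\ f_{j-1}(x)>0\quad\text{if }\|x-v\|\le\rho
 \text{ for some } v\in X.\label{eq:rho}
\end{gather}
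Fix an integer $k\ge s$ with
\begin{equation}\label{eq:k}
 \frac{3^s}{k}\le\frac{\rho^{2m|X|}}{2sc},
\end{equation}
and define
\begin{equation}\label{eq:q:n}
 q_1:=f_j-\frac{h^m}{2sc}\,g_k,\qquad q_i:=f_{s-n+i}\quad(2\le i\le n).
\end{equation}
We have $q_1\le f_j$ on $\R^d$ and, by \eqref{eq:loj}, $q_1\ge f_j/2$ on $P$.
Hence all $q_i$ are non-negative on $P$ and positive on $P_0$.

Now let $x\notin P$ and $q_i(x)\ge0$ for $2\le i\le n$, so that
Lemma~\ref{lem} applies. If $\|x-v\|\le\rho$ for some $v\in X$, then Part~I and
\eqref{eq:rho} give $q_1(x)\le f_j(x)<0$. Otherwise $h(x)\ge\rho^{2|X|}$, and
\eqref{eq:k} and Part~II give
\[
 q_1(x)\le f_j(x)-\frac{3^s}{k}\,g_k(x)<0.
\]
Thus $P=(q_1,\ldots,q_n)_{\ge0}$. Finally, if all $q_i(x)$ are positive, then
$x\in P$ and $f_s(x)\ge q_n(x)>0$ (also when $n=1$), so $x\in P_0$.

The algorithm finds $n$ and $\lambda$ as before and forms $h$ from the given
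set $X$. Using Theorem~\ref{thm:ts}, it runs through an enumeration of the
pairs $(c,m)\in\N^2$ until \eqref{eq:loj} holds, and through
$\rho=1,\frac12,\frac13,\ldots$ until \eqref{eq:rho} holds. It then takes the
least integer $k\ge s$ satisfying \eqref{eq:k}.
\end{proof}

\begin{remark}
Part~II of Lemma~\ref{lem} makes it possible to do without Theorem~3.2,
Lemma~3.4 and Theorem~3.5 of \cite{Av}, and without Propositions~2.2, 2.5
and~2.7--2.9 of \cite{AB} (numbered as in the arXiv version). Both papers apply
{\L}ojasiewicz's Inequality at infinity as well as near $X$. Here the behavior
of the $p_i$ at infinity is never examined, because the lemma is a statement
about their values alone. We do not claim that $(q_0)_{\ge0}$ in
\eqref{eq:q:n+1} or $(q_1)_{\ge0}$ in \eqref{eq:q:n} is close to $P$; the
approximation theorems of \cite{Av} are neither used nor reproved.
\end{remark}

\begin{remark}
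The existence part of Theorem~\ref{thm:n+1} uses nothing from
Section~\ref{sec:prelim}, and the polynomials \eqref{eq:q:n+1} have degree at
most $2k\max_i\deg p_i$, where one can take
$k=\max\{s,\lfloor s\,3^s/\gamma\rfloor+1\}$.

For a simple $d$-dimensional polytope given by its facet inequalities, the
existence part of Theorem~\ref{thm:n} is just as elementary. At a vertex $v$
the $p_i$ with $i\in I_v$ are affine coordinates with origin $v$, so on $P$ the
distance $\|x-v\|$ is at most a constant multiple of $\sum_{i\in I_v}p_i(x)$.
Moreover, $f_{s-d+1}\ge\bigl(\sum_{i\in I_v}p_i\bigr)\prod_{i\notin I_v}p_i$ on
$P$, and the last product is positive at $v$. Hence $h/f_{s-d+1}$ is bounded on
$P\setminus X$ near each vertex and, by compactness, on all of $P\setminus X$.
This is \eqref{eq:loj} with $m=1$, and we recover the description of simple
polytopes by $d$ inequalities from \cite{AH}.
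\end{remark}

\end{document}
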